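\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rs}{\mathrel{\mathcal R^{*}}}
\newcommand{\Rt}{\mathrel{\widetilde{\mathcal R}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Abundant and Fountain monoids of matrices over semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

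\begin{abstract}
Let $S$ be a commutative semiring. We prove that for $n\geq5$ the multiplicative monoid $M_n(S)$ is Fountain if and only if it is abundant, if and only if $S$ is a semihereditary \emph{ring}. The bound on $n$ is sharp. More generally, we determine all $S$ for which $M_n(S)$ is abundant ($n\geq3$) or Fountain ($n\geq4$), all $S$ for which the upper triangular monoid $UT_n(S)$ is abundant ($n\geq2$) or Fountain ($n\geq3$), and all $S$ for which the unitriangular monoid $U_n(S)$ has either property ($n\geq 3$).

Over semifields the classification is complete in every dimension. In particular, $M_3(S)$ and $UT_3(S)$ are Fountain for every linearly ordered idempotent semifield $S$, as conjectured by Gould, Johnson and Naz. The order hypothesis can be dropped for $UT_3(S)$. For $M_3(S)$ it cannot, and we find the exact condition that replaces it.
\end{abstract}
\maketitle

\section{Introduction}

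Every square matrix $A$ over a field satisfies $ABA=A$ for some $B$, so the full matrix monoids over a field are regular. Little of this survives the loss of subtraction: by a theorem of Il'in \cite{Ilin}, if $S$ is a semiring and $n\geq3$, then $M_n(S)$ is regular exactly when $S$ is a von Neumann regular ring. This led Gould, Johnson and Naz \cite{GJN} to study two successively weaker properties, being \emph{abundant} and being \emph{Fountain}, for $M_n(S)$ and its submonoids $UT_n(S)$ and $U_n(S)$ of upper triangular and unitriangular matrices. A monoid is Fountain when each element has a least idempotent left identity and a least idempotent right identity, up to Green's relations.

Over the Boolean semiring $\mathbb B$ they settled both properties for all three families \cite[Theorem 5.2]{GJN}.\footnote{Numbering follows the arXiv version of July 2019.} They also showed that $M_n(S)$ and $UT_n(S)$ are not Fountain when $S$ is additively idempotent and $n\geq4$, and that $U_n(S)$ is Fountain over every idempotent semifield. They conjectured that the Boolean picture persists over all linearly ordered idempotent semifields, the unproved cases being $M_3$ and $UT_3$ \cite[Conjecture 5.5]{GJN}. They asked for necessary and sufficient conditions on $S$ and $n$ in general \cite[Questions 3.11 and 3.14]{GJN}. For rings, abundance is the classical condition that principal one-sided ideals be projective. Its connection with semiheredity for full matrices, and with regularity for triangular matrices, is well known \cite{Small,Nicholson}.

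In this paper we prove the conjecture and answer the questions outside a short list of small dimensions. Section \ref{sec:prelim} collects background. In Section \ref{sec:full} we obtain the counterpart of Il'in's theorem: $M_n(S)$ is abundant for a given $n\geq4$, or Fountain for a given $n\geq5$, precisely when $S$ is a semihereditary ring. One dimension lower, the only new semirings are those assembled from such rings and the positive cones of ordered fields (\textbf{Theorem \ref{thm:full}}). The main tool is that the Fountain property in dimension $n$ gives a weak form of abundance in dimension $n-1$ (\textbf{Lemma \ref{lem:P}}).

In Section \ref{sec:tri} we show that $UT_n(S)$ is abundant for a given $n\geq3$, or Fountain for a given $n\geq4$, precisely when $S$ is a regular ring, and again we describe the exceptions one dimension lower (\textbf{Theorems \ref{thm:UT} and \ref{thm:UTsmall}}). The monoids $U_n(S)$ are classified in \textbf{Theorem \ref{thm:U}}.

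Section \ref{sec:idem} concerns idempotent semifields. We decide exactly when $M_3(S)$ is Fountain (\textbf{Theorem \ref{thm:M3}}) and deduce the conjecture (\textbf{Corollary \ref{cor:conj}}). We also decide, for $S\neq\mathbb B$, whether three semigroups shown to be $U$-Fountain in \cite[Section 4.2]{GJN} are Fountain, as was asked there (\textbf{Corollary \ref{cor:sub}}). Finally, Section \ref{sec:semifield} gives the classification for all semifields and all $n$ (\textbf{Theorem \ref{thm:table}}). For general semirings we leave open the abundance of $M_2(S)$ and the Fountain property for $M_2(S)$, $M_3(S)$ and $UT_2(S)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semirings}
As in \cite{GJN}, semirings are commutative and have an identity $1$ and an absorbing zero $0$. We allow $0=1$ in direct factors. A semiring is \emph{idempotent} or \emph{cancellative} if its \emph{addition} is. An \emph{idempotent element} satisfies $e^2=e$, whereas an \emph{additive idempotent} satisfies $p+p=p$. The additive idempotents form an ideal, ordered by $p\leq q$ if $p+q=q$. We write $\preceq$ for the entrywise order on matrices. A cancellative semiring $S$ embeds in its ring of differences $S-S$.

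A semifield that is not a field is anti-negative, meaning that $a+b=0$ forces $a=b=0$. A semifield with a non-zero additive idempotent is idempotent, and then $S^*=S\setminus\{0\}$ is a lattice ordered abelian group \cite[Lemma 2.1]{GJN}.

\subsection{Generalised regularity}
In a monoid, $a\Rs b$ means that $xa=ya\Leftrightarrow xb=yb$ for all $x,y$. In a semigroup, $a\Rt b$ means that $a$ and $b$ have the same idempotent left identities. Thus ${\mathcal R}\subseteq{\Rs}\subseteq{\Rt}$. \emph{Abundant} (respectively, \emph{Fountain}) means that every class of $\Rs$ (respectively, $\Rt$) and of the left-right dual relation contains an idempotent. Every semigroup below is closed under reflection in the diagonal or in the anti-diagonal, so the dual relations can be ignored \cite[Lemmas 2.3 and 3.1]{GJN}.

Say that $f$ \emph{fixes} $a$ if $fa=a$. A \emph{hull} of $a$ is an idempotent $e$ which fixes $a$ and is fixed by every idempotent that fixes $a$. This is equivalent to $a\Rt e$, so we must decide when all elements have hulls.

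For a matrix $A$, let $\Ker A$ be the set of pairs $(x,y)$ of row vectors with $xA=yA$. In both $M_n(S)$ and $UT_n(S)$ we have $A\Rs B$ if and only if $\Ker A=\Ker B$ \cite[Lemmas 3.2 and 3.3]{GJN}. Matrices with the same column space have the same kernel. If $PA=A$ and $\Ker A\subseteq\Ker P$, then $P$ is idempotent and $P\Rs A$. Over a finite direct product of semirings, hulls and $\Rs$-related idempotents may be sought in each factor separately. We write $\delta_{ij}$ for the matrix units, and $p_{ij}$ for the entries of a matrix called $P$.

\subsection{Rings and their stalks}
A commutative ring $R$ is \emph{semihereditary} if its finitely generated ideals are projective. In that case so are all finitely generated submodules of free modules. It is \emph{PP} if the annihilator of each element is generated by an idempotent.

Let $X$ be the Stone space of the Boolean algebra of idempotents of $R$. The \emph{stalk} $R_\xi$ at $\xi\in X$ is the quotient of $R$ by the ideal generated by the idempotents vanishing at $\xi$. We use the following standard facts \cite{Pierce,Bergman,Gilmer}.
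\begin{itemize}
\item An equation between elements of $R$ holds at an open set of points, and it holds in $R$ if it holds at every point. Since $X$ is compact and its clopen sets correspond to idempotents, local solutions of a finite system of equations can be glued.
\item If $R$ is PP, then each $R_\xi$ is a domain and each element vanishes on a clopen set. The rank of a matrix over the fraction field of $R_\xi$ is therefore locally constant in $\xi$.
\item $R$ is semihereditary if and only if it is PP and each $R_\xi$ is a Pr\"ufer domain. A domain is Pr\"ufer if and only if $1\in(a:b)+(b:a)$ for all $a,b$.
\end{itemize}
If a subsemiring $S$ contains all idempotents of $R$, then gluing elements of $S$ produces elements of $S$. We write $S_\xi$ for the image of $S$ in $R_\xi$.

\begin{definition}
A \emph{Pr\"ufer cone} is a cancellative semiring $S$ such that $R=S-S$ is semihereditary, $S$ contains all idempotents of $R$, and each $\xi\in X$ is of one of two kinds:
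\begin{itemize}
\item a \emph{ring point}, where $S_\xi=R_\xi$;
\item an \emph{ordered point}, where $R_\xi$ is a field and $S_\xi$ is the set of non-negative elements for a total ordering of this field.
\end{itemize}
If every point is ordered, $S$ is an \emph{ordered cone}.
\end{definition}

If every point is a ring point, then $S=R$. A Pr\"ufer cone with no idempotents other than $0$ and $1$ is just a Pr\"ufer domain or the positive cone of an ordered field.

\section{Full matrix monoids}\label{sec:full}

\subsection{Passing a relation to an idempotent}
Let $T$ stand for either $M$ or $UT$. Consider the following property of $T_m(S)$:
\begin{itemize}
\item[(P)] whenever $A\in T_m(S)$ and $xA=yA$, there is an idempotent $P\in T_m(S)$ with $PA=A$ and $xP=yP$.
\end{itemize}
The next proof uses, for an arbitrary relation, the device of \cite[Proposition 3.13]{GJN}: one row is expressed in two ways in terms of the others.

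\begin{lemma}\label{lem:P}
If $T_n(S)$ is abundant, then $T_m(S)$ satisfies {\rm(P)} for all $m\leq n$. If $T_n(S)$ is Fountain, then $T_m(S)$ satisfies {\rm(P)} for all $m<n$.
\end{lemma}

\begin{proof}
Property (P) descends from $T_{m+1}$ to $T_m$. Indeed, a matrix fixing $\diag(1,A)$ has the form $\sm{1&*\\0&P}$, so it suffices to apply (P) to the relation between $(0,x)$ and $(0,y)$. Abundance clearly implies (P) in the same dimension.

Now let $T_{m+1}(S)$ be Fountain, let $A\in T_m(S)$, and suppose $xA=yA$. The matrix $B=\sm{0&xA\\0&A}$ is fixed by the idempotents $\sm{0&x\\0&I}$ and $\sm{0&y\\0&I}$. Let $E$ be a hull of $B$, and let $W$ consist of its last $m$ rows. Put $C=\sm{x\\I}$ and $P=WC$. Both idempotents fix $E$, so $E=CW$ and $xW=yW$, whence $xP=yP$. From $EB=B$ we get $PA=A$. From $E^2=E$ we get $WCW=W$, so $P^2=P$. If $E$ is triangular, then $P$ is its lower right block and is triangular too.
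\end{proof}

\begin{lemma}\label{lem:ann}
Suppose $M_n(S)$ is Fountain for some $n\geq2$. For each $a\in S$ there is $e\in S$ such that $ea=a$, and $ze=0$ for all $z\in S$ with $za=0$.
\end{lemma}

\begin{proof}
Let $E$ be a hull of $a\delta_{nn}$ and put $e=E_{nn}$, so that $ea=a$. If $za=0$, then the idempotent $\delta_{nn}+z\delta_{1n}$ fixes $a\delta_{nn}$ and hence $E$. Thus $ze=E_{1n}$, and taking $z=0$ shows that $E_{1n}=0$.
\end{proof}

\subsection{Necessary conditions}
We shall use the test matrices
\[
\Gamma_c=\begin{pmatrix}1&c&0\\0&1&1\\0&0&1\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&1&0&0\\0&0&1&1\\1&0&1&0\\0&1&0&1\end{pmatrix}.
\]
The matrix $\Gamma_1$ appears in \cite[Proposition 3.10]{GJN}.

\begin{lemma}\label{lem:cancel}
\begin{enumerate}[\rm(i)]
\item If $T_2(S)$ satisfies {\rm(P)} and $a+c=b+c$, then $a+p=b+p$ for some additive idempotent $p$.
\item If $M_3(S)$ satisfies {\rm(P)}, then $S$ is cancellative.
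\item If $M_4(S)$ satisfies {\rm(P)}, then $S$ is a ring.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply (P) to $A=\sm{1&c\\0&1}$, $x=(1,a)$ and $y=(1,b)$. An idempotent fixing $A$ has the form $\sm{1&p\\0&1}$ with $p+p=p$, and $xP=yP$ says that $p+a=p+b$.

(ii) If $a+c=b+c$, then $(1,a,b)\Gamma_c=(1,b,a)\Gamma_c$. Any $P$ fixing $\Gamma_c$ is unitriangular and has $p_{12}+p_{13}=0$. The equation $(1,a,b)P=(1,b,a)P$ gives $p_{12}+a=p_{12}+b$. Adding $p_{13}$ yields $a=b$.

(iii) Apply (P) to the relation $(1,1,0,0)\Sigma=(0,0,1,1)\Sigma$. For $i\neq j$ there is $k$ with $\Sigma_{ik}=0$ and $\Sigma_{jk}=1$. Hence $P\Sigma=\Sigma$ makes every off-diagonal entry $p_{ij}$ additively invertible. Since $p_{11}+p_{21}=p_{31}+p_{41}$, the same holds for $p_{11}$, and therefore for $1=(P\Sigma)_{11}=p_{11}+p_{13}$.
\end{proof}

Suppose $S$ is cancellative and $R=S-S$. Then (P) says that if $z$ is a row vector over $R$ and $zA=0$, there is an idempotent $P$ over $S$ with $PA=A$ and $zP=0$. We apply this also to matrices with fewer columns than rows, by padding with zeros. For $A=\sm{a\\b}$ and $z=(b,-a)$ it gives
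\begin{equation}\label{eq:prufer}
p_{11}b=p_{21}a,\qquad (1-p_{11})a=p_{12}b,
\end{equation}
so that $1\in(a:b)+(b:a)$ in $R$.

\begin{proposition}\label{prop:cone}
If $M_3(S)$ is Fountain and satisfies {\rm(P)}, or if $M_4(S)$ is Fountain, then $S$ is a Pr\"ufer cone.
\end{proposition}

\begin{proof}
In either case Lemma \ref{lem:ann} applies, $M_2(S)$ and $M_3(S)$ satisfy (P), and $S$ is cancellative. Put $R=S-S$ and $V=S\cap(-S)$. Then $V$ is an ideal of $R$, and it contains every summand in $S$ of one of its elements. We make three applications of (P).

\emph{{\rm(a)} If $v\in V$, then $v\in Vv$.} Take $A=\sm{v\\-v}$ and $z=(1,1)$. The columns of $P$ sum to zero, so its entries lie in $V$, and $v=(p_{11}-p_{12})v$.

\emph{{\rm(b)} If $a\in S$, then $a\in Sa^2+V$.} Take $A$ with rows $(a,0)$, $(0,a)$, $(1,1)$, and $z=(1,1,-a)$. From $p_{12}a+p_{13}=0=p_{21}a+p_{23}$ we get $p_{13},p_{23}\in V$, so $ap_{33}=p_{13}+p_{23}\in V$. Now multiply $p_{31}a+p_{33}=1$ by $a$.

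\emph{{\rm(c)} If $r\in R$, there are $u,w\in S$ with $u+w\in1+V$, $ur\in S$ and $-wr\in S$.} Write $r=a-b$ with $a,b\in S$. Take $A$ with rows $(1,b)$, $(1,a)$, $(0,1)$, and $z=(1,-1,r)$. The three rows of $PA=A$ give
\[
p_{11}+p_{12}=1,\quad p_{13}=-p_{12}r;\qquad p_{21}+p_{22}=1,\quad p_{23}=p_{21}r;\qquad p_{31}+p_{32}=0.
\]
The first entry of $zP=0$ gives $p_{21}+p_{12}=1+rp_{31}\in1+V$. Take $u=p_{21}$ and $w=p_{12}$.

In (c), both $uwr$ and $-uwr$ lie in $S$, so $uwr\in V$ and $r^2\in(ur)^2+(-wr)^2+V\subseteq S$. Thus $S$ contains all squares of $R$, and in particular all idempotents.

By Lemma \ref{lem:ann}, $a^2=0$ implies $a=0$ for $a\in S$. If $r\in R$ and $r^2=0$, then $ur=wr=0$ in (c), so $r\in V\subseteq S$ and $r=0$. Hence $R$ is reduced. Given $r\in R$, let $e$ be supplied by Lemma \ref{lem:ann} for $a=r^2$. Then $(1-e)r^2=0$, so $(1-e)r=0$. If $z\in R$ and $zr=0$, then $z^2\in S$ annihilates $a$, so $z^2e=0$ and $ze=0$. It follows that $e$ is idempotent and that $(1-e)R$ is the annihilator of $r$. So $R$ is PP, and its stalks are domains.

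Fix a point $\xi$. If $V$ has non-zero image in $R_\xi$, then by (a) that image contains $1$. In this case $S_\xi=R_\xi$, and this domain is Pr\"ufer by \eqref{eq:prufer}. If $V$ has zero image, then $S_\xi$ is a semifield by (b), and $R_\xi=S_\xi\cup(-S_\xi)$ by (c). So $R_\xi$ is a field. Its ideal $S_\xi\cap(-S_\xi)$ is either $R_\xi$ or $0$, and $\xi$ is accordingly a ring point or an ordered point. All stalks are Pr\"ufer, so $R$ is semihereditary.
\end{proof}

\subsection{The classification}
Call a square matrix $A$ over a subsemiring of a field \emph{tame} if it is fixed by a matrix $P$, over the same subsemiring, of the same rank as $A$. Then $A$ and $P$ have the same left null space over the field, so $P$ is an idempotent with $\Ker P=\Ker A$.

\begin{lemma}\label{lem:tame}
Let $A$ be an $n\times n$ matrix over the positive cone of an ordered field. If $n\leq3$, then $A$ is tame. If $n=4$, then either $A$ is tame, or $A$ has rank $3$ and $zA=0$ for some $z$ with two positive and two negative entries. In the latter case $I$ is the only non-negative matrix fixing $A$.
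\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $A$. If all rows are non-negative combinations of some $\rho$ of them, then the matrix of coefficients has at most $\rho$ non-zero columns, and $A$ is tame. This happens if $\rho=n$. It also happens if $\rho\leq2$, since the non-zero rows, scaled to have sum $1$, then lie on a line and we can choose the extreme ones.

Let $n=4$ and $\rho=3$, and let $z$ span the left null space. If $z$ has exactly one positive entry, or exactly one negative entry, then one row is a non-negative combination of the others. If the non-zero entries of $z$ share a sign, then the corresponding rows of $A$ vanish, so there is just one such entry. The remaining case is that of two entries of each sign. Then $PA=A$ makes each row of $P-I$ a multiple of $z$ with at most one negative entry, and so $P=I$.
\end{proof}

\begin{theorem}\label{thm:full}
Let $S$ be a semiring.
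\begin{enumerate}[\rm(i)]
\item If $S$ is a ring and $n\geq2$, then $M_n(S)$ is abundant if and only if $M_{n+1}(S)$ is Fountain, if and only if $S$ is semihereditary.
\item If $n\geq4$, then $M_n(S)$ is abundant if and only if $M_{n+1}(S)$ is Fountain, if and only if $S$ is a semihereditary ring.
\item $M_3(S)$ is abundant if and only if $S$ is a Pr\"ufer cone.
\item $M_4(S)$ is Fountain if and only if $S$ is the direct product of a semihereditary ring and an ordered cone, either of which may be zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $S$ is semihereditary, then $\Row(A)$ is projective for every square matrix $A$. So the left null space of $A$ is a direct summand, and is the left null space of an idempotent. Thus all full matrix monoids over $S$ are abundant. Conversely, under either hypothesis $S$ is PP by Lemma \ref{lem:ann}, and its stalks are Pr\"ufer by Lemma \ref{lem:P} and \eqref{eq:prufer}.

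(ii) Combine (i) with Lemmas \ref{lem:P} and \ref{lem:cancel}(iii).

(iii) Necessity is Proposition \ref{prop:cone}. Let $S$ be a Pr\"ufer cone and $A\in M_3(S)$. Then $A$ is tame at ring points by (i), and at ordered points by Lemma \ref{lem:tame}. Lift a matrix witnessing tameness at $\xi$ to a matrix over $S$. It witnesses tameness on a neighbourhood of $\xi$, because ranks are locally constant. Gluing gives $P\in M_3(S)$ which fixes $A$ and has the same kernel as $A$ at every point. Hence $P$ is an idempotent with $P\Rs A$.

(iv) For sufficiency, by (i) we may assume that $S$ is an ordered cone. Let $A\in M_4(S)$. As in (iii), the points at which $A$ is tame form an open set. At any other point $A$ has rank $3$ and is annihilated by a vector $(s_1,s_2,-s_3,-s_4)$, up to the order of its entries, with $s_i\in S$ non-zero at that point. These conditions persist nearby, so such points also form an open set. Thus $S$ splits into two factors. Over the first, $A$ is $\Rs$-related to an idempotent, by gluing. Over the second, only $I$ fixes $A$, by Lemma \ref{lem:tame}. So $A$ has a hull.

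Conversely, let $M_4(S)$ be Fountain, so that $S$ is a Pr\"ufer cone. Let $E$ be a hull of $\Sigma$, and consider the idempotent $d=\det E$ of $S-S$. At an ordered point $E=I$ by Lemma \ref{lem:tame}, so $d=1$ there. Let $\xi$ be a ring point. Some element of $S$ equals $-1$ near $\xi$, so there is an idempotent $v$ with $v_\xi=1$ and $-v\in S$. Let $G$ be obtained from $I$ by replacing its last row with $(1,1,-1,0)$. Then $(1-v)I+vG$ is an idempotent of $M_4(S)$ which fixes $\Sigma$, and so it fixes $E$. Taking determinants gives $d_\xi=0$. Therefore $(1-d)S$ is a semihereditary ring and $dS$ is an ordered cone.
\end{proof}

\begin{example}
The monoid $M_3(\mathbb Q_{\geq0})$ is abundant and $M_4(\mathbb Q_{\geq0})$ is Fountain, so the bound in (ii) is sharp. The conditions in (iii) and (iv) are different. The eventually constant rational sequences with non-negative eventual value form a Pr\"ufer cone whose only ordered point is not isolated. For this semiring $M_3$ is abundant, but $M_4$ is not Fountain.
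\end{example}

\begin{remark}
Lemmas \ref{lem:P} and \ref{lem:cancel} do not use commutativity. So even a non-commutative semiring must be a ring if $M_n(S)$ is Fountain for some $n\geq5$. For $\mathbb R_{\geq0}$ this is akin to the known fact that a set of positive vectors need not lie in a least lattice-subspace; see \cite{Polyrakis}.
\end{remark}

\section{Triangular and unitriangular matrices}\label{sec:tri}

\subsection{Triangular matrices}
The relevant form of regularity for $S$ is:
\begin{itemize}
\item[(L)] for each $b\in S$ there are $e,u\in S$ with $eb=0$ and $e+ub=1$.
\end{itemize}
Semifields satisfy (L), and for rings it is von Neumann regularity. In (L), the elements $e$ and $ub$ are complementary idempotents. Thus $S=eS\times ubS$, with $b$ zero in the first factor and a unit in the second, and $e$ is the largest idempotent annihilating $b$. If $b$ is idempotent then $b=ub^2=ub$, so every idempotent $f$ has a complement, written $1-f$.

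If $UT_2(S)$ satisfies (P), then $S$ satisfies (L). To see this, take $A=\sm{0&1\\0&b}$, $x=(b,0)$ and $y=(0,1)$, which give $bp_{11}=0$ and $p_{11}+p_{12}b=1$.

\begin{theorem}\label{thm:UT}
For $n\geq3$ the following are equivalent: $UT_n(S)$ is abundant; $UT_{n+1}(S)$ is Fountain; $S$ is a von Neumann regular ring.
\end{theorem}

\begin{proof}
Under either of the first two conditions, $UT_2(S)$ and $UT_3(S)$ satisfy (P), so (L) holds. Let $A$ have rows $(0,1,0)$, $(0,1,1)$, $(0,0,1)$, so that $(1,0,1)A=(0,1,0)A$. For a triangular $P$ this relation forces $p_{11}=0$. Then $PA=A$ gives $p_{12}=1$ and $p_{12}+p_{13}=0$. So $S$ is a ring.

Over a regular ring all triangular matrix monoids are abundant. This is known (see \cite{Nicholson}), but we include the short induction. Write $A=\sm{\alpha&\rho\\0&A'}$ and take a triangular idempotent $E'\Rs A'$. As $\Row(A')$ is a direct summand, the ideal $\{s:s\alpha=0,\ s\rho\in\Row(A')\}$ is the annihilator of finitely many elements. So it is generated by an idempotent $f$. Write $f\rho=wA'$ and put $E=\sm{1-f&wE'\\0&E'}$. Then $EA=A$. If $(s,x)A=0$, then $s=sf$ and $(sw+x)A'=0$, whence $(s,x)E=0$.
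\end{proof}

One dimension lower we need a further condition, which holds trivially in rings and in semifields:
\begin{itemize}
\item[(C)] for all $p,q\in S$ there is a largest idempotent $f$ with $fq\in fp+S$.
\end{itemize}

\begin{theorem}\label{thm:UTsmall}
\begin{enumerate}[\rm(i)]
\item $UT_2(S)$ is abundant if and only if $S$ satisfies {\rm(L)} and is the direct product of an idempotent semiring and a cancellative semiring, either of which may be zero.
\item $UT_3(S)$ is Fountain if and only if $S$ is as in {\rm(i)} and satisfies {\rm(C)}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} In both cases $UT_2(S)$ satisfies (P), so (L) holds, and $I+\delta_{12}$ has a hull $E$ in the monoid concerned. This $E$ is unitriangular, so $\varepsilon=E_{12}$ is an additive idempotent. If $p$ is an additive idempotent with $1+p=1$, then $I+p\delta_{12}$ is an idempotent fixing $I+\delta_{12}$. It therefore fixes $E$, which gives $p\leq\varepsilon$.

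Apply (L) to $\varepsilon$ to get $S=eS\times u\varepsilon S$. The second factor is idempotent. Let $p\in eS$ be an additive idempotent, and apply (L) to write $e'+u'p=1$ with $e'p=0$. Then $1+u'p=1$, so $u'p\leq\varepsilon$. Multiplying by $e$ gives $u'p=0$, and so $p=0$. By Lemma \ref{lem:cancel}(i), $eS$ is cancellative.

For (C), let $E$ be a hull of the matrix $A$ with rows $(0,p,q)$, $(0,1,1)$, $(0,0,1)$, and put $f=1-E_{11}$. Multiplying the first row of $EA=A$ by $f$ gives $fq=fp+fE_{13}$. Suppose $f'$ is idempotent and $f'q=f'p+s$. Replacing the first row of $I$ by $(1-f',f'p,f's)$ gives an idempotent which fixes $A$, and hence $E$. Thus $f'E_{11}=0$, that is, $f'\leq f$.

\emph{Sufficiency.} The hypotheses pass to direct factors. Given a matrix $A$, we may therefore assume that $S$ is idempotent or cancellative, and that each entry of $A$ is zero or a unit.

(i) Let $A=\sm{a&b\\0&c}$. If $a$ and $c$ are units, then $A$ has the same column space as $\sm{1&b/c\\0&1}$. This matrix is idempotent if $S$ is idempotent, and has the same kernel as $I$ if $S$ is cancellative. Otherwise $A$ has the same column space as one of the idempotents $0$, $\delta_{11}$ and $\sm{0&b/c\\0&1}$.

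(ii) Write $A=\sm{\alpha&\rho\\0&A'}$ with $\rho=(p,q)$ and $A'=\sm{a&b\\0&c}$. By (i) there is a triangular idempotent $E'\Rs A'$. We claim that there is a largest idempotent $f$ with
\begin{equation}\label{eq:f}
f\alpha=0,\qquad f\rho\in\Row(A').
\end{equation}
If $\alpha$ is a unit, take $f=0$. If $\alpha=a=0$, then $\Row(A')$ is $0$ or $0\times S$, and $f$ is $0$ or $1$. If $\alpha=0$ and $a$ is a unit, then \eqref{eq:f} says that $fq\in fq'+cS$, where $q'=pb/a$. For $c$ a unit, use (C). For $c=0$ we need a largest $f$ with $fq=fq'$. If $S$ is idempotent, multiply the idempotents given by (C) for $(q,q')$ and $(q',q)$. If $S$ is cancellative, take the largest $f_0$ with $f_0q=f_0q'+s$ for some $s$, and multiply it by the largest idempotent annihilating $s$. This proves the claim. Splitting $S$ once more, we may assume that $f=1$ or $f=0$.

If $f=1$, then $\alpha=0$ and $\rho=wA'$ for some $w$. The idempotent $\sm{0&wE'\\0&E'}$ then has the same kernel as $A$.

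Let $f=0$, and let $F=\sm{\phi&w\\0&F'}$ be any idempotent fixing $A$. Then $1-\phi$ satisfies \eqref{eq:f}, so $\phi=1$. Hence $\rho+wA'=\rho$, and also $F'E'=E'$. If $S$ is cancellative, then $wA'=0$, so $wE'=0$, and $\diag(1,E')$ is a hull of $A$.

Suppose instead that $S$ is idempotent. By (L) and anti-negativity, the sum of two units $s,t$ is a unit, and $st/(s+t)$ is their greatest lower bound. Put $\hat w_k=\bigwedge\{\rho_j/A'_{kj}:A'_{kj}\neq0\}$ if row $k$ of $A'$ is non-zero, and $\hat w_k=0$ otherwise. Then $\hat wA'\preceq\rho$, so $E=\sm{1&\hat wE'\\0&E'}$ is an idempotent fixing $A$. Since $wA'\preceq\rho$, we have $w_k\leq\hat w_k$ unless row $k$ of $A'$ is zero, in which case row $k$ of $E'$ is zero too. Thus $wE'\preceq\hat wE'$, and $FE=E$. So $E$ is a hull of $A$.
\end{proof}

\subsection{Unitriangular matrices}
The monoid $U_1(S)$ is trivial and $U_2(S)\cong(S,+)$. From dimension three onwards, the answer does not depend on $n$.

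\begin{theorem}\label{thm:U}
Let $n\geq3$, and let $\mathcal I$ be the ideal of additive idempotents of $S$.
\begin{enumerate}[\rm(i)]
\item $U_n(S)$ is abundant if and only if $S$ is cancellative.
\item $U_n(S)$ is Fountain if and only if, for all $a,b,c\in S$, the set
$\{p\in\mathcal I: p+c=c,\ pa+b=b\}$ has a greatest element.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $S$ is cancellative, then $U_n(S)$ embeds in the group $U_n(S-S)$, so all its elements are $\Rs$-related to $I$. Conversely, let $a+c=b+c$. The matrices $I+a\delta_{12}+b\delta_{13}$ and $I+b\delta_{12}+a\delta_{13}$ act equally on the left of $\diag(\Gamma_c,I)$. They therefore act equally on an idempotent $P$ which is $\Rs$-related to it. As in Lemma \ref{lem:cancel}(ii), $p_{12}+p_{13}=0$ and $p_{12}+a=p_{12}+b$, so $a=b$.

(ii) Let $N$ be strictly upper triangular. If $I+N$ is idempotent, then $N=2N+N^2$. An equation $x=2x+y$ with $y\in\mathcal I$ gives $x+y=x$ and then $x=2x$. By induction on $j-i$, all entries $N_{ij}$ therefore lie in $\mathcal I$.

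An element absorbs a sum of additive idempotents if and only if it absorbs each of them. So, for $N$ over $\mathcal I$ and $A\in U_n(S)$, the matrix $I+N$ fixes $A$ if and only if each $N_{ij}$ with $i<j$ lies in
\[
J_{ij}=\{p\in\mathcal I: pA_{jk}+A_{ik}=A_{ik}\text{ for }j\leq k\leq n\}.
\]

Assume the stated condition. The constraint for $k=j$ is $p+A_{ij}=A_{ij}$, and each constraint defines a down-set of $\mathcal I$. Impose the others one at a time, taking for $c$ first $A_{ij}$ and then the greatest element found so far. This shows that $J_{ij}$ has a greatest element $K_{ij}$. Put $E=I+K$, which fixes $A$. For every $N$ over $\mathcal I$ such that $I+N$ fixes $A$, the product $(I+N)E=I+(N+K+NK)$ also fixes $A$. By the choice of $K$ it equals $E$. Hence $E$ is idempotent and is a hull of $A$.

Conversely, let $E$ be a hull of $A=I+c\delta_{12}+b\delta_{13}+a\delta_{23}$. The set in the statement is $J_{12}$, and it contains $E_{12}$. For $p\in J_{12}$, the idempotent $I+p\delta_{12}$ fixes $A$ and hence $E$, so $p\leq E_{12}$.
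\end{proof}

\section{Matrices over idempotent semifields}\label{sec:idem}

In this section $S$ is an idempotent semifield. A lattice ordered abelian group embeds, as a lattice and a group, in a product of linearly ordered groups \cite{Darnel}. Fix such an embedding of $S^*$, and now call its coordinates \emph{points}. Each point gives a homomorphism from $S$ to a linearly ordered idempotent semifield. It preserves finite meets and sends only $0$ to $0$. Equations and inequalities in $S$ can be checked at points.

We use the idempotent $A^{(+)}$ of \cite[Section 4.1]{GJN}, which adapts the residuals of \cite{CGQ}. Its $(j,k)$ entry is
\[
\bigwedge\{A_{jt}/A_{kt}:A_{kt}\neq0\},
\]
or $0$ if row $k$ of $A$ is zero. It fixes $A$. If $A$ has no zero row, then $A^{(+)}$ has all diagonal entries $1$, and $F\preceq A^{(+)}$ for every $F$ fixing $A$ \cite[Proposition 4.4]{GJN}. The following lemma extends the regularity of $2\times2$ tropical matrices \cite{JK}; see also \cite[Remark 5.6]{GJN}.

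\begin{lemma}\label{lem:tworows}
If $A\in M_n(S)$ has at most two non-zero rows, then $\Col(A)=\Col(A^{(+)})$. In particular, $M_2(S)$ is regular.
\end{lemma}

\begin{proof}
It suffices to show that each column of $A^{(+)}$ lies in $\Col(A)$. This is clear if there is at most one non-zero row, so suppose there are two and ignore the rest. The columns of $A$ with non-zero first entry scale to vectors $(1,t_j)^T$. The corresponding column of $A^{(+)}$ is $(1,t)^T$, where $t=\bigwedge_jt_j$. If $t=0$, then some $t_j=0$. Otherwise $(1,t)^T=\sum_j(t/t_j)(1,t_j)^T$. The other column is treated symmetrically.
\end{proof}

\subsection{Hulls in dimension three}
Let $A\in M_3(S)$ have non-zero rows $r_1,r_2,r_3$, and put $D=A^{(+)}$. Define
\[
c_j=\sum_{k\neq j}D_{jk}D_{kj}\leq1,\qquad s_j=\sum_{k\neq j}D_{jk}r_k\preceq r_j.
\]
Let $\mathcal E_j$ be the set of $e\in S$ such that $er_j+s_j=r_j$ and, at each point, $e$ equals $1$ or $c_j$. Note that $1\in\mathcal E_j$, and that $c_j=1$ if $r_j$ is proportional to another row. Hulls will be obtained by lowering the diagonal of $D$.

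\begin{lemma}\label{lem:lower}
Choose $e_j\in\mathcal E_j$ for $j=1,2,3$, and let $E$ be $D$ with its diagonal replaced by $(e_1,e_2,e_3)$. Let $F$ be any idempotent fixing $A$. Then:
\begin{enumerate}[\rm(i)]
\item $E$ is an idempotent fixing $A$;
\item $F_{jj}+c_j\in\mathcal E_j$ for each $j$;
\item if $e_j\leq F_{jj}+c_j$ for each $j$, then $FE=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
All assertions can be checked at points, so we may assume that $S$ is linearly ordered. We first prove the following.

\textbf{Claim.} If $HA=A$, and for each $j$ either $H_{jj}=1$ or $e_j=c_j$, then $HE=E$.

Column $k$ of $E$ equals $D_{\star k}$ if $e_k=1$, and equals $\sum_{l\neq k}D_{\star l}D_{lk}$ if $e_k=c_k$. In particular $\Col(E)\subseteq\Col(D)$. Fix $j$; we compare row $j$ of $HE$ and of $E$. Recall that $H\preceq D$. If $H_{jj}=1$, then $HD$ and $D$ agree in row $j$, and hence so do $HE$ and $E$.

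Suppose $H_{jj}<1$, and let $\{j,k,l\}=\{1,2,3\}$. Then $e_j=c_j$ and $r_j=H_{jk}r_k+H_{jl}r_l$. Dividing by the non-zero entries of $r_k$ and taking the minimum gives $D_{jk}=H_{jk}+H_{jl}D_{lk}$. Thus $(HD)_{jk}=D_{jk}$, and similarly $(HD)_{jl}=D_{jl}$. It now suffices to show that each column of $E$ is a combination of $D_{\star k}$ and $D_{\star l}$. This holds for column $j$ since $e_j=c_j$. For the other two we show that $e_k=e_l=1$. If $e_k<1$, then $c_k<1$ and
\[
r_k=s_k=D_{kj}r_j+D_{kl}r_l\preceq D_{kj}(D_{jk}r_k+D_{jl}r_l)+D_{kl}r_l\preceq c_kr_k+D_{kl}r_l.
\]
So $r_k=D_{kl}r_l$, which forces $c_k=1$, a contradiction. The same argument applies to $l$, and the Claim follows.

The definition of $\mathcal E_j$ gives $EA=A$, and the Claim with $H=E$ completes (i). Next, $F_{jj}=F_{jj}^2+\sum_{k\neq j}F_{jk}F_{kj}$ and $F\preceq D$, so either $F_{jj}=1$ or $F_{jj}\leq c_j$. Also $r_j\preceq F_{jj}r_j+s_j\preceq r_j$. This proves (ii). Under the hypothesis of (iii), $F_{jj}<1$ therefore implies $e_j=c_j$, and the Claim applies with $H=F$.
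\end{proof}

For $c\leq1$ in $S^*$, an element $e\in S^*$ is a \emph{component} of $c$ if $e+ce^{-1}=1$. Equivalently, $e$ equals $1$ or $c$ at each point. Consider the condition:
\begin{itemize}
\item[$(\star)$] for all $c,g\leq1$ in $S^*$, there is a least component $e$ of $c$ with $e+g=1$.
\end{itemize}

\begin{theorem}\label{thm:M3}
Let $S$ be an idempotent semifield. Then $UT_3(S)$ is Fountain, and $M_3(S)$ is Fountain if and only if $S$ satisfies $(\star)$.
\end{theorem}

\begin{proof}
The first statement is a case of Theorem \ref{thm:UTsmall}. Assume $(\star)$ and let $A\in M_3(S)$. By Lemma \ref{lem:tworows} we may suppose that $A$ has no zero row. Put
\[
g_j=\bigwedge\{(s_j)_t/A_{jt}:A_{jt}\neq0\}\leq1.
\]
For $e\leq1$, the equation $er_j+s_j=r_j$ is equivalent to $e+g_j=1$. If $c_j=0$ or $g_j=0$, then $\mathcal E_j\subseteq\{0,1\}$. Otherwise $\mathcal E_j$ consists of the components $e$ of $c_j$ with $e+g_j=1$. In all cases $\mathcal E_j$ has a least element $e_j$, and by Lemma \ref{lem:lower} the resulting matrix $E$ is a hull of $A$.

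Conversely, given $c,g\leq1$ in $S^*$, put $h=c+g$ and
\[
A=\begin{pmatrix}1&1&1\\1&c&h\\c&1&h\end{pmatrix}.
\]
Then $D_{12}=D_{13}=1$ and $D_{21}=D_{31}=c$, so $c_1=c$ and $g_1=h$. Every component of $c$ lies above $c$, so $\mathcal E_1$ is the set of components $e$ of $c$ with $e+g=1$. Suppose that $A$ has a hull $H$. For $e\in\mathcal E_1$, the idempotent $E$ built from $(e,1,1)$ fixes $A$ and hence $H$. Since $H\preceq D$, we obtain $H_{11}=(EH)_{11}\leq e+c=e$. By Lemma \ref{lem:lower}(ii), $H_{11}+c$ is the least element of $\mathcal E_1$.
\end{proof}

If $S$ is linearly ordered, the only components of $c$ are $c$ and $1$, so $(\star)$ holds. This supplies the two missing entries of \cite[Conjecture 5.5]{GJN}.

\begin{corollary}\label{cor:conj}
If $S$ is a linearly ordered idempotent semifield, such as the tropical semiring, then $M_3(S)$ and $UT_3(S)$ are Fountain.
\end{corollary}

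\begin{example}
Let $S^*$ be the additive group of convergent real sequences, ordered termwise. Let $c$ be the constant sequence $-1$, and let the $m$th term of $g$ be $-1/m$ for even $m$ and $0$ for odd $m$. The components allowed in $(\star)$ take the value $-1$ at finitely many odd places and $0$ elsewhere. None of them is least, so $M_3(S)$ is not Fountain.
\end{example}

\subsection{Three subsemigroups}
Following \cite{GJN}, consider $M_n(S^*)\subseteq H_n(S)\subseteq W_n(S)$. These consist, respectively, of the matrices with no zero entry, the matrices with $A_{i,\sigma(i)}\neq0$ for all $i$ and some permutation $\sigma$, and the matrices with no zero row or column.

\begin{corollary}\label{cor:sub}
Let $S\neq\mathbb B$ be an idempotent semifield. Each of $M_n(S^*)$, $H_n(S)$ and $W_n(S)$ is Fountain if and only if either $n\leq2$, or $n=3$ and $S$ satisfies $(\star)$.
\end{corollary}

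\begin{proof}
Each of these semigroups is closed under $A\mapsto A^{(+)}$, so Lemma \ref{lem:tworows} deals with $n\leq2$.

Let $n=3$. The matrices used to prove the necessity of $(\star)$ lie in $M_3(S^*)$, so that argument still applies. For sufficiency, take $e_j$ least in $\mathcal E_j$ if $c_j\neq0$, and $e_j=1$ if $c_j=0$. Then $E$ lies in the semigroup concerned. By Lemma \ref{lem:lower} we need only show that, when $c_j=0$, an idempotent $F\in W_3(S)$ fixing $A$ has $F_{jj}=1$. If not, then $F_{jj}=0$ and $r_j=D_{jk}r_k+D_{jl}r_l$. Both coefficients are non-zero, because $r_j$ is not proportional to another row. Now $c_j=0$ gives $D_{kj}=D_{lj}=0$, so column $j$ of $F$ is zero, a contradiction.

Let $n\geq4$ and choose $t<1$ in $S^*$. Let $A_{ii}=t$ for $i<n$, and let all other entries of $A$ be $1$. For $k=2,3$ define $F_k\in M_n(S^*)$ as follows. For $i<n$, row $i$ has $1$ on the diagonal and $t$ elsewhere. Row $n$ is the sum of rows $1$ and $k$. Both $F_k$ are idempotents fixing $A$. Suppose that $E$ is a hull of $A$. From $(EA)_{ii}=t$ we get $E_{ij}\leq t$ whenever $i<n$ and $j\neq i$. From $F_kE=E$ we get $E_{12}+E_{22}=E_{n2}=E_{12}+E_{32}\leq t$. So every entry in row $2$ of $E$ is at most $t$, contradicting $(EA)_{2n}=1$.
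\end{proof}

\section{Matrices over arbitrary semifields}\label{sec:semifield}

Two more facts are needed to complete the picture for semifields. Note first that any product $A$ of a column and a row over a semifield is regular: if $A_{ij}\neq0$, then $A(A_{ij}^{-1}\delta_{ji})A=A$.

\begin{proposition}\label{prop:M2}
For every semifield $S$, the monoid $M_2(S)$ is Fountain.
\end{proposition}

\begin{proof}
Over fields and idempotent semifields $M_2(S)$ is regular. So assume that $S$ is anti-negative and has no non-zero additive idempotent. It suffices to show that a matrix $A$ fixed by an idempotent $F=\sm{a&b\\c&d}\neq I$ is regular, since any other matrix has hull $I$.

If $bc=0$, then $a,d\in\{0,1\}$. We cannot have $a=d=1$, as then $b$ and $c$ would be additive idempotents and $F=I$. So $F$ has a zero row or column, and $A=FA$ is a product of a column and a row.

If $bc\neq0$, then $F^2=F$ shows that $a,d\neq0$ and $a+d=1$. The non-zero columns of $A=FA$ have no zero entry, and we may assume that $A$ has no zero column. After scaling rows and columns, and conjugating $F$ accordingly, we have $A=\sm{1&1\\1&t}$. Then
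\[
a+b=a+bt=1,\qquad c+d=1,\qquad c+dt=t=ct+dt.
\]
Define an additive congruence by $p\sim q$ if $p+1+t=q+1+t$. Since $a$ is a summand of $1$ and $dt$ is a summand of $t$, we have $b\sim bt$ and $c\sim ct$. Also $1+1=(a+b)+(c+d)=1+(b+c)$. This equation and its multiple by $t$ give $1\sim b+c$ and $t\sim(b+c)t$. Hence $1\sim t$, that is, $2+t=1+2t$. It follows that $3+t=2+2t=1+3t$, and so
\[
A\begin{pmatrix}t&1\\1&1\end{pmatrix}A=\begin{pmatrix}3+t&1+3t\\1+3t&t(3+t)\end{pmatrix}=(2+2t)A.
\]
As $2+2t$ is invertible, $A$ is regular.
\end{proof}

\begin{proposition}\label{prop:embed}
For a semifield $S$ that is not idempotent, the following are equivalent: $M_2(S)$ is abundant; $M_3(S)$ is Fountain; $S$ embeds in a field.
\end{proposition}

\begin{proof}
Either of the first two conditions gives (P) for $M_2(S)$, so $S$ is cancellative by Lemma \ref{lem:cancel}(i). Suppose that $qr=0$ in $S-S$ with $q\neq0$, and write $r=a-b$ with $a,b\in S$. Apply (P) to $A=\sm{1&b\\1&a}$ and $z=(q,-q)$. From $PA=A$ we get $p_{11}+p_{12}=1$ and $p_{12}r=p_{21}r=0$. From $zP=0$ we get $q=q(p_{12}+p_{21})$. So $p_{12}+p_{21}$ is a non-zero, hence invertible, element of $S$ which annihilates $r$. Thus $r=0$, and $S-S$ is a domain.

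Conversely, let $S$ lie in a field. Matrices of full rank are tame. So are matrices of rank at most $1$, being products of a column and a row over $S$. Hence $M_2(S)$ is abundant. A $3\times3$ matrix of rank $2$ is either tame or fixed by no idempotent other than $I$, so it too has a hull.
\end{proof}

\begin{theorem}\label{thm:table}
Let $S$ be a semifield. The following table gives necessary and sufficient conditions on $S$. Here \emph{cone} means the positive cone of an ordered field.
\begin{center}
\begin{tabular}{l|l|l}
 & Abundant & Fountain\\ \hline
$M_2(S)$ & idempotent, or embeds in a field & always\\
$M_3(S)$ & field or cone & idempotent with $(\star)$, or embeds in a field\\
$M_4(S)$ & field & field or cone\\
$M_n(S)$, $n\geq5$ & field & field\\ \hline
$UT_2(S)$ & idempotent or cancellative & always\\
$UT_3(S)$ & field & idempotent or cancellative\\
$UT_n(S)$, $n\geq4$ & field & field\\ \hline
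$U_2(S)$ & idempotent or cancellative & always\\
$U_n(S)$, $n\geq3$ & cancellative & always
\end{tabular}
\end{center}
For $n=1$ all three monoids are regular.
\end{theorem}

\begin{proof}
A semifield has no idempotents other than $0$ and $1$, and it satisfies (L) and (C). The entries for $M_n(S)$ therefore follow from Theorems \ref{thm:full} and \ref{thm:M3}, Lemma \ref{lem:tworows}, and Propositions \ref{prop:M2} and \ref{prop:embed}.

The entries for $UT_n(S)$ follow from Theorems \ref{thm:UT} and \ref{thm:UTsmall}, except that we must show $UT_2(S)$ is Fountain when $S$ is not idempotent. A matrix with a zero diagonal entry has the column space of a triangular idempotent, as in the proof of Theorem \ref{thm:UTsmall}(i). Any other matrix is fixed only by unitriangular idempotents, and $I$ is the only one.

If $S$ is idempotent, then $U_2(S)$ is a semilattice and $U_n(S)$ is Fountain by \cite[Corollary 4.17]{GJN}. Otherwise $I$ is the only idempotent of $U_n(S)$. So $U_n(S)$ is Fountain, and $U_2(S)\cong(S,+)$ is abundant exactly when it is cancellative. The remaining entry is Theorem \ref{thm:U}(i).
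\end{proof}

For a general semiring, the cases $n=1$ and $U_2(S)$ concern only the monoids $(S,\cdot)$ and $(S,+)$. Apart from these, our results leave the following undecided.

\begin{question}
For which commutative semirings $S$ is $M_2(S)$ abundant? For which are $M_2(S)$, $M_3(S)$ and $UT_2(S)$ Fountain?
\end{question}

\end{document}
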